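# On the Purity of State Threads: Lazy State, Value Recursion, Typed Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the lazy state threads of Launchbury and Peyton Jones are not a conservative extension of a pure polymorphic language. Two pure terms that no pure context separates are separated by a context that uses `runST`. The same holds for the Key monad. It follows that neither library has a well-typed pure implementation, which for keys proves a conjecture Claessen made in 2001.

We also show that strict state threads with value recursion, as Haskell provides them, have no well-typed pure implementation. Without value recursion, any such implementation needs 2ⁿ steps for a program of 3n reference operations, even under lazy evaluation. Following Forster, Kammar, Lindley and Pretnar, we ask whether a macro translation can preserve typeability. We refute this by bounding what an abstract type can hold.

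## 1 Introduction

Does encapsulated state leave a pure language unchanged?

Launchbury and Peyton Jones (1994) added mutable references to Haskell through a monad of *lazy state threads*. The rank-two type of `runST` keeps each reference inside its thread, so that a thread should look like a pure computation from outside. Moggi and Sabry (2001) proved type safety for the lazy and strict variants. Timany et al. (2018) proved that several equations of pure programming hold in the presence of strict threads.

The strongest form of purity is *conservativity*: every contextual equivalence between pure terms survives the extension. Jacobs, Devriese and Timany (2022) proved it for strict threads over a simply typed call-by-value calculus with recursive types. That leaves open the original setting, which is lazy and polymorphic. We show that conservativity fails there.

A related question is whether such libraries can be written in the pure language. Without types this is easy, since one passes a store around. The difficulty is that the store holds values of unrelated types. Claessen (2001) isolated this feature as a monad of typed keys, and conjectured that it "cannot be implemented in Haskell 98, nor in any of the known safe extensions of Haskell". It later became the Key monad of van der Ploeg, Claessen and Buiras (2016). Sweeney (2003) made a similar conjecture about references.

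The arguments offered at the time treat special cases. Bromage (2003) gave an informal argument for implementations that pass a fixed type of state. Yakeley (2003) observed that a reference monad M with a function of type ∀a. M a → a would yield an unsafe cast. Kiselyov (2003) gave a typed heap under a different interface, in which allocation changes the type of the heap. None of this excludes an implementation that stores continuations in references and runs its client repeatedly. Such implementations can imitate assignment, as Example 6.1 shows.

We pose the question in the terms of Forster, Kammar, Lindley and Pretnar (2017), who compare effect handlers, monadic reflection and delimited control using Felleisen's (1991) macro translations. In their setting untyped translations always exist, but typed ones may not. Their obstruction is that a type of the target denotes a finite set, while the source has infinitely many distinguishable programs of one type.

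Our target has polymorphism, recursive types and general recursion, so its types are far from finite. However, a polymorphic library must also work at abstract types whose values *we* choose. We use types with no values, types whose values have bounded depth, and types with finitely many values. These choices give the results in Fig. 1.

| Library | Typeability-preserving translation into the pure calculus | Pure equivalences |
|---|---|---|
| LAZY: lazy threads | none is correct | not preserved |
| KEY: typed keys | none is correct | not preserved |
| REC: strict threads with value recursion | none is correct | not studied here |
| STRICT: strict threads | cost at least 2ⁿ for 3n operations | not studied here |

*Fig. 1. Results. All four libraries have correct untyped translations.*

The last row concerns the price of purity. Pippenger (1997) proved a logarithmic gap between pure and impure strict Lisp, and Bird, Jones and de Moor (1997) showed that lazy evaluation closes the gap for his problem. For a higher-order task, Hillerström, Lindley and Longley (2024) proved that effect handlers give a speed-up logarithmic in the running time. Our task is higher-order and polymorphic. Its gap is exponential and survives laziness.

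The contributions are:

- a counterexample to the conservativity of lazy state threads and of typed keys;
- a proof of Claessen's conjecture, for a calculus with higher-rank, higher-kinded and recursive types;
- proofs that neither lazy threads nor strict threads with value recursion have a typed pure implementation; and
- an exponential lower bound for strict threads.

Section 2 gives the core calculus and our tool for reasoning about it. Sections 3–5 define the libraries. Section 6 proves the results, and Section 7 discusses their scope.

## 2 The core calculus: PURE

PURE is call-by-name System Fω with unit, natural numbers, products, sums, iso-recursive types, general recursion and Haskell's `seq`. Existential types and type-class dictionaries have their usual encodings. We identify each type with its normal form.

Terms carry no type annotations. We write Λ.M for type abstraction, M• for type application, and M; N for `seq`. Fig. 2 gives the syntax and semantics. The typing rules are standard, and M; N has the type of N whenever M has some type.

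```
M, N ::= x | V | M N | M• | case M of … | fix M | M; N | arithmetic
V    ::= λx.M | Λ.M | () | ⟨M,N⟩ | inl M | inr M | fold M | numerals
E    ::= [ ] | E N | E• | case E of … | E; N | operands of arithmetic

(λx.M) N ⇝ M[N/x]      (Λ.M)• ⇝ M      fix M ⇝ M (fix M)      V; N ⇝ N
```

*Fig. 2. PURE. The construct* `case` *eliminates pairs, sums and folds. It and the arithmetic operations reduce as usual. Redexes are contracted in evaluation contexts E.*

A closed term *converges* if it reduces to a value. The term Ω = fix (λx.x) has every type and diverges. We define `fst`, `snd` and `unfold` using `case`.

A *program* is a closed term of type 1. Closed terms M and N of type A are *contextually equivalent* if, for every term z : A ⊢ P : 1, the program P[M/z] converges exactly when P[N/z] does.

Our proofs give programs types that the ordinary rules would reject, and then follow those types through evaluation. This is the method of Wright and Felleisen (1994). Grossman, Morrisett and Zdancewic (2000) also use it to prove abstraction properties.

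A *seal* is a new type constant, written α, β, γ or ω. An *axiom* is a judgement V : A, with V a closed value and A a closed type that may contain seals. It must have one of three shapes:

- A is a seal;
- V is a λ-abstraction and A is a function type;
- V is a Λ-abstraction and A is a universal type.

We also allow *inert constants*. These are new values with no reduction rule, and their axioms give them function types. For a set 𝒜 of axioms, ⊢_𝒜 denotes typing with the members of 𝒜 as extra rules, usable in any context.

We say that 𝒜 *honours* a closed redex in the following cases.

- It honours (λx.M) X if ⊢_𝒜 M[X/x] : B whenever λx.M : A → B is in 𝒜 and ⊢_𝒜 X : A.
- It honours (Λ.M)• if ⊢_𝒜 M : B[S/a] whenever Λ.M : ∀a.B is in 𝒜 and S is closed.
- It honours every other redex.

**Lemma 2.1 (safety with axioms).** *Honoured axioms do not disturb type safety. Let M be closed, with ⊢_𝒜 M : A.*

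1. *If M ⇝ M′ by contracting an honoured redex, then ⊢_𝒜 M′ : A.*
2. *If M is irreducible, then either M is a value, or M = E[c X] for an inert constant c, where ⊢_𝒜 X : B for some axiom c : B → B′.*
3. *If M is a value and A is a seal, then M : A is an axiom.*

*Proof.* Axioms are closed, so the usual substitution lemmas hold. Their subjects are values, and no elimination is a value. Hence a derivation for E[Δ], where Δ is a redex or a stuck elimination, types E and the outermost construct of Δ by ordinary rules in the empty context.

If Δ is a `fix`, or eliminates a value typed by an ordinary rule, the usual argument applies. Otherwise the eliminated value is typed by an axiom, so its type is a seal, a function type or a universal type. Then Δ has one of the forms V; N, (λx.N) X, (Λ.N)• or c X. The first reduces to a term of the same type. The next two do so when honoured. The last is the case allowed in (2). This proves (1) and (2).

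No ordinary rule gives a value a seal as its type, which proves (3). ∎

**Lemma 2.2 (retyping).** *Let θ replace seals by closed types. Suppose that ⊢_𝒜 M : A, and that ⊢_ℬ V : Bθ for every axiom V : B used in the derivation. Then ⊢_ℬ M : Aθ. The same holds if inert constants are simultaneously replaced by closed terms.*

*Proof.* The ordinary rules are stable under these replacements. Put the given derivations in place of the axioms. ∎

Retyping does not change the term. A client may therefore use one reference at two different types, and each of our proofs exploits this. A seal is *fresh* for a derivation if it occurs neither in the derivation nor in the parameters of the axiom schemes used there.

## 3 Lazy state threads: LAZY

A *library* extends PURE with two binary type constructors, ST and Ref, and with some polymorphic constants. Free type variables in the types below are universally quantified. We omit the corresponding type abstractions and applications.

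We specify each constant by an untyped term of the core. A program of the extended language is evaluated by substituting these terms for the constants. Contextual equivalence is defined as before, with P ranging over the extended language.

Fig. 3 defines LAZY by the usual store-passing semantics. A store is a pair of the next free address and a function from addresses to contents.

```
return : a → ST s a                        new   : a → ST s (Ref s a)
(>>=)  : ST s a → (a → ST s b) → ST s b    read  : Ref s a → ST s a
run    : (∀s. ST s a) → a                  write : Ref s a → a → ST s 1

return x  = λh. ⟨x, h⟩
m >>= f   = λh. f (fst (m h)) (snd (m h))
run m     = fst (m• ⟨0, Ω⟩)
new x     = λh. case h of ⟨n,g⟩ → ⟨n, ⟨n+1, g[n ↦ x]⟩⟩
read r    = λh. case h of ⟨n,g⟩ → r; ⟨g r, h⟩
write r x = λh. case h of ⟨n,g⟩ → r; ⟨(), ⟨n, g[r ↦ x]⟩⟩
```

*Fig. 3. LAZY. Here g[n ↦ x] is λi. if i = n then x else g i. We abbreviate M >>= λ_.N to M >> N.*

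**Example 3.1.** The following action passes a term through a new reference:

```
relay(X) = new Ω >>= λr. write r X >> read r
```

The program run (Λ. relay(())) converges. So does run (Λ. Ω >> return ()), because a lazy thread performs an action only when something demands it.

## 4 Strict state threads: STRICT and REC

STRICT has the same constants and types as LAZY, but its bind always performs the first action:

```
m >>= f = λh. case m h of ⟨x,h′⟩ → f x h′
```

REC extends STRICT with value recursion, which Haskell's `Control.Monad.ST` exports as `fixST`:

```
mfix : (a → ST s a) → ST s a          mfix f = λh. fix (λp. f (fst p) h)
```

**Example 4.1.** The action mfix (λx. relay(fold x)) returns an element of μz.z. It performs one allocation, one write and one read. Its result can be unfolded any number of times.

## 5 Typed keys: KEY

KEY has the `return`, bind and `run` of STRICT. Its references have no contents and serve only as keys. Comparing two equal keys yields a conversion between their types:

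```
key   : ST s (Ref s a)                     key = new Ω
match : Ref s a → Ref s b → 1 + (a → b)    match r r′ = if r = r′ then inr (λx.x) else inl ()
```

This is Claessen's interface, up to names. The Key monad returns a proof of type equality, from which `match` can be defined.

**Example 5.1.** Given r : Ref s b and x : b, define

```
hide(r, x) = Λ. λr′. case match r r′ of inl _ → Ω | inr i → i x
```

Its type, ∀d. Ref s d → d, does not mention b. Yet hide(r, x)• r reduces to x.

## 6 Macro translations

A macro translation keeps the core language fixed. For a library, it therefore consists of a closed core term for each constant.

The translation is *typed* if there are also closed PURE type operators for ST and Ref such that each of these terms has the type of its constant. A typed translation sends well-typed terms to well-typed terms. It is *correct* if a program converges exactly when its translation does.

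The definitions in Sections 3–5 are themselves correct untyped translations. The question is whether there are typed ones. We assume nothing about how they represent ST and Ref, and the next example shows why this generality matters.

**Example 6.1 (replay).** Take ST s a = (a → s) → s and Ref s a = a + (a → s), with

```
return x = λk. k x                new x     = λk. k (inr (λy. k (inl y)))
m >>= f  = λk. m (λx. f x k)      write r y = λk. case r of inl _ → k () | inr g → g y
run m    = m• (λx.x)              read r    = λk. case r of inl y → k y | inr _ → Ω
```

A first write restarts the program at the allocation, with the written value already in the reference. This translation is typed. It is not correct in general, but it runs run (Λ. relay(X)) correctly for every X. Koppel, Scherer and Solar-Lezama (2018) use replay in the opposite direction, to obtain continuations from state.

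### 6.1 Lazy state and keys (LAZY → PURE and KEY → PURE)

We exhibit a pure type at which these libraries can do something that no pure term can. Devriese, Patrignani and Piessens (2018) refute full abstraction for dynamic sealing by this pattern, using a universal type. Our type is

```
Box(t)    = ∀b. ((b → t) → (t → (b → t) → t) → t) → t
Client(a) = ∀t. Box(t) → (a → t) → t
T         = ∀a. Client(a) → a
```

A client chooses a type b and receives two functions. The first locks a value of b inside t. The second unlocks a value of t and passes the contents to a continuation. We use two clients of type Client(1):

```
C(m, f) = Λ. λn. λe. n• (λl. λu. u (m l) (λx. f x e))

C₁ = C(m₁, f₁)      m₁ = λl. Ω        f₁ = λx. λe. e ()
C₂ = C(m₂, f₂)      m₂ = λl. l ()     f₂ = λx. (x; λe. e ())
```

The first unlocks a divergent term and ignores the contents. The second locks (), unlocks it and forces the contents. A closed term Z : T *passes* if both Z• C₁ and Z• C₂ converge.

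**Lemma 6.2.** *Each of LAZY and KEY has a closed term of type T that passes.*

*Proof.* In LAZY, instantiate t with ST s a and take

```
Z = Λ. λc. run (Λ. c• n return)
n = Λ. λk. new Ω >>= λr. k (λx. write r x >> return Ω) (λp. λq. p >> (read r >>= q))
```

With C₁, the thread ends in return (). Neither the value read nor the store is demanded, so the result is (). With C₂, forcing x performs the allocation, the write and the read. This yields (), and the thread then returns ().

In KEY, instantiate t with (∀d. Ref s d → d) × ST s a and take

```
Z = Λ. λc. run (Λ. snd (c• n (λx. ⟨Ω, return x⟩)))
n = Λ. λk. ⟨Ω, key >>= λr. snd (k (λx. ⟨hide(r,x), Ω⟩) (λp. λq. q ((fst p)• r)))⟩
```

With C₁, the argument of q is discarded. With C₂, it reduces to hide(r, ())• r and then to (). Both threads return (). ∎

The obstruction in PURE is that a seal may be passed () as an argument and still have no values, provided that the result type does not mention it.

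**Lemma 6.3 (an empty seal).** *Fix a seal α. Let 𝒩 consist of the axioms m₂ : (α → S) → S, for all closed types S without seals. Then every closed term X with ⊢_𝒩 X : α diverges.*

*Proof.* Suppose that ⊢_𝒩 L : α → S, where S has no seals. Replacing α by 1 turns every axiom of 𝒩 into an ordinarily derivable judgement. By Lemma 2.2, L has type 1 → S, so L () has type S. Hence 𝒩 honours every redex.

If X converged, its value would have type α by Lemma 2.1(1). This contradicts Lemma 2.1(3). ∎

**Theorem 6.4 (no pure term passes).** *For every closed PURE term Z : T, at least one of Z• C₁ and Z• C₂ diverges.*

*Proof.* Suppose both converge. Let 𝗆 and 𝖿 be inert constants, let C = C(𝗆, 𝖿), and fix a seal ω. Let 𝒜 consist of

```
C : Client(ω)        𝗆 : (α → S) → S        𝖿 : α → (ω → S) → S
```

for all closed types S and all seals α ≠ ω that do not occur in S.

Given S, the body of C has type Box(S) → (ω → S) → S. To see this, instantiate n at a seal α ≠ ω that does not occur in S. So 𝒜 honours C•, and therefore every redex. Also ⊢_𝒜 Z• C : ω.

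Replacing 𝗆 and 𝖿 by mᵢ and fᵢ turns each step in the evaluation of Z• C into a step in the evaluation of Z• Cᵢ. Hence the former is finite. Its last term has type ω, and no axiom has this type, so that term is not a value. Lemma 2.1(2) leaves two cases.

*The last term is E[𝗆 X].* Then Z• C₁ reaches an application of m₁ in evaluation position, and diverges.

*The last term is E[𝖿 X], where ⊢_𝒜 X : α for some α ≠ ω.* Let X₂ be X with m₂ and f₂ in place of the inert constants. Replace every seal except α by 1. The axioms of 𝒜 then become judgements of four kinds:

- C₂ : Client(1);
- f₂ : A → (1 → S′) → S′, where A is α or 1;
- m₂ : (1 → S′) → S′;
- m₂ : (α → S′) → S′, where S′ has no seals.

The first three are ordinarily derivable, and the fourth belongs to 𝒩. By Lemma 2.2, ⊢_𝒩 X₂ : α, so X₂ diverges by Lemma 6.3. But Z• C₂ reaches f₂ X₂ in evaluation position, and f₂ forces its argument. So Z• C₂ diverges.

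Both cases contradict the assumption. ∎

**Theorem 6.5 (failure of conservativity).** *Lazy threads and keys each break an equivalence of the pure language. The terms*

```
J₁ = λZ. (Z• C₁; Z• C₂)          J₂ = λZ. Ω
```

*of type T → 1 are contextually equivalent in PURE, but not in LAZY or in KEY.*

*Proof.* Applying them to a term from Lemma 6.2 separates them in the corresponding library.

Now let z : T → 1 ⊢ P : 1 be pure. Evaluate P, treating z as an inert constant with the single axiom z : T → 1. If this evaluation is infinite, both P[Jᵢ/z] diverge. If it reaches a value, both converge.

Otherwise, by Lemma 2.1, it reaches E[z X] with X of type T. Then P[J₂/z] diverges. The term X[J₁/z] is a closed pure term of type T, so P[J₁/z] diverges by Theorem 6.4. ∎

The terms J₁ and J₂, and the separating contexts, use no recursive types and quantify only over ordinary types. So the theorem also holds over call-by-name System F with the same data types and general recursion.

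**Corollary 6.6 (Claessen's conjecture, and its analogue for lazy threads).** *There is no correct typed macro translation KEY → PURE, and none LAZY → PURE.*

*Proof.* Such a translation fixes T, C₁ and C₂. It would send the term of Lemma 6.2 to a pure term that passes. ∎

### 6.2 Value recursion (REC → PURE)

A strict thread does not pass the first test above, so REC needs a different argument. Ours resembles the nonexistence proof of Forster et al. The source satisfies an infinite family of tests, while a type in the target imposes a finite bound.

**Theorem 6.7 (REC is not macro-expressible).** *There is no correct typed macro translation REC → PURE.*

*Proof.* Define

```
K_X = λr. write r (fold X) >> read r        G = λx. return (fold x)
F   = λx. new Ω >>= K_x                     H = Λ. mfix F >>= G
```

Let P = run H, of type μz.z. As in Example 4.1, the program (unfoldᵏ P); () converges in REC for every k.

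Fix a typed translation, and from now on read all these terms and types through it. Take infinitely many seals of each finite *rank* 0, 1, 2, …, and one seal ω of rank ∞. Let 𝒜 be the least set containing the axioms below. Here α and γ have finite rank, β is any seal, S is a closed type not containing α, and X is closed.

```
(H)     H : ∀s. ST s ω
(F)     F : α → ST S α
(G)     G : α → ST S ω
(K)     K_X : Ref S α → ST S α      if ⊢_𝒜 X : γ
(fold)  fold X : β                  if ⊢_𝒜 X : γ and rank γ < rank β
```

We check that 𝒜 honours every redex.

*(H).* Given S, choose α of finite rank outside S. By (F) and (G), mfix F >>= G has type ST S ω.

*(F).* If X has type α, then new Ω >>= K_X has type ST S α, by (K).

*(G).* If X has type α, then fold X has type ω. So return (fold X) has type ST S ω.

*(K).* Let X have type γ and let r have type Ref S α. Choose a seal β that is fresh for the derivation for r, with finite rank above the ranks of α and γ.

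Replace α by β in the types of the axioms used in that derivation. Each remains an axiom. Indeed, freshness preserves the conditions on occurrences, raising the rank preserves (fold), and the typing premises of (K) and (fold) can be left as they were.

Since α does not occur in S, Lemma 2.2 gives r the type Ref S β. Also fold X has type β. So write r (fold X) has type ST S 1. The original typing of r gives read r the type ST S α, and hence the contractum has type ST S α.

By Lemma 2.1, a convergent closed term whose type is a seal therefore evaluates to some fold X, where the type of X is a seal of smaller rank. Now ⊢_𝒜 P : ω, and ranks cannot decrease forever. So (unfoldᵏ P); () diverges for some k, and the translation is not correct. ∎

### 6.3 The cost of strict state (STRICT → PURE)

The *cost* of a convergent term is the number of distinct redexes contracted during its evaluation. Redexes are compared as closed terms, up to renaming of bound variables.

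Repeated work is free under this measure. Lazy evaluation saves only repeated evaluations of a suspended term, and in our semantics those evaluations contract identical redexes. A lower bound on cost is thus also a lower bound on the number of lazy evaluation steps.

Write M ◁ N for (λ_.M) N. For n ≥ 1, define

```
U₀ = return ()
Uⱼ = write xⱼ (inl (() ◁ xⱼ)) >> (read xⱼ >>= λy. y; (Uⱼ₋₁ ◁ xⱼ))     (1 ≤ j ≤ n)
Dₙ = Uₙ
Dⱼ = new Ω >>= λxⱼ₊₁. Dⱼ₊₁                                          (0 ≤ j < n)
Pₙ = run (Λ. D₀)
```

The program Pₙ allocates n references with contents of type 1 + 1. It then writes and reads each of them, in reverse order. It has O(n) nodes, and takes O(n) steps with a built-in store.

**Theorem 6.8 (exponential lower bound).** *Under any typed macro translation STRICT → PURE, the translation of Pₙ either diverges or has cost at least 2ⁿ.*

The idea is that the writer and the reader who receive the very same reference term cannot communicate. The translation must therefore enter the continuation of each allocation with two different references, and these choices multiply.

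*Proof.* Read all terms and types through the translation. Suppose that Pₙ converges, and let 𝒟 be the set of redexes it contracts.

Let ρ = r₁…rⱼ be a tuple of closed terms, with j ≤ n. Write U_ρ and D_ρ for Uⱼ and Dⱼ with each rᵢ substituted for xᵢ. For j < n we have

```
D_ρ  = new Ω >>= N_ρ                        where  N_ρ r ⇝ D_ρr
U_ρr = write r V_r >> (read r >>= Q_ρ,r)    where  V_r = inl (() ◁ r)
                                            and    Q_ρ,r = λy. y; (U_ρ ◁ r)
```

Every component of ρ is a proper subterm of N_ρ and of Q_ρ,r. The term r is a proper subterm of V_r and of Q_ρ,r.

A tuple ρr of length n is *visited* if N_ρ r belongs to 𝒟. Every xᵢ occurs in Uₙ, so distinct visited tuples give distinct redexes. A tuple of length j is *rich* if it is a prefix of at least 2ⁿ⁻ʲ visited tuples. Thus:

> (∗) If ρr and ρr′ are rich and r ≠ r′, then ρ is rich.

We must show that the empty tuple is rich. Suppose it is not.

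**The axioms.** A *label* is a triple (ρ, W, R). Here ρ has length less than n, and W and R are disjoint finite sets of closed terms r for which ρr is rich. The sets record which writers and which readers may use a seal.

Take infinitely many seals with each label, and one further seal ω. Call a seal *empty* if it is ω or if its label has W = ∅.

A tuple r₁…rⱼ *fits* a closed type S if, for each i, we have ⊢_𝒜 rᵢ : Ref S αᵢ for some seal αᵢ that does not occur in S and whose label has first component r₁…rᵢ₋₁. Let 𝒜 be the least set containing the axioms below, where α has label (ρ, W, R) and S is a closed type not containing α.

```
(s)  Λ.D₀ : ∀s. ST s ω
(v)  V_r : α                      if r ∈ W
(n)  N_ρ : Ref S α → ST S ω       if ρ fits S
(q)  Q_ρ,r : α → ST S ω           if r ∈ R and ρr fits S
```

By Lemma 2.1(3), each seal has finitely many values, and an empty seal has none.

**Claim 1.** *If ρr is rich and fits S, then ⊢_𝒜 U_ρr : ST S ω.*

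We have ⊢_𝒜 r : Ref S α for some α outside S, with label (ρ, W, R). Expand this derivation by including, recursively, the derivations that justify the side conditions of its axioms. The result is a finite tree. By the observations on subterms above, every term typed in the tree is a subterm of r. So if the tree uses (v) or (q) with a parameter r′, then r′ is a proper subterm of r, and r′ ≠ r.

Choose seals β and γ outside S and fresh for the tree, with labels

```
β : (ρ, W ∪ {r}, R ∖ {r})          γ : (ρ, W ∖ {r}, R ∪ {r})
```

These are labels because ρr is rich.

Replacing α by β throughout the tree gives another valid tree. The conditions r′ ∈ W and r′ ∈ R survive because r′ ≠ r. The remaining conditions concern only occurrences of seals and first components of labels, and the fresh renaming preserves both. The same reasoning applies to γ.

Thus r has both the types Ref S β and Ref S γ. By (v), V_r has type β, so write r V_r has type ST S 1. By (q), Q_ρ,r has type γ → ST S ω, so read r >>= Q_ρ,r has type ST S ω. This proves the claim.

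**Claim 2.** *No closed term whose type under 𝒜 is an empty seal converges by contracting only redexes in 𝒟.*

Take a counterexample whose evaluation is shortest. We show that 𝒜 honours each redex in that evaluation.

*(s).* Given S, choose a seal outside S whose label consists of the empty tuple and two empty sets. Then (n) gives D₀ the type ST S ω.

*(n).* The redex is N_ρ r, where r has type Ref S α. So ρr fits S. If ρr has length less than n, type D_ρr using (n) and a seal outside S with label (ρr, ∅, ∅). If it has length n, then it is visited, because the redex lies in 𝒟. It is therefore rich, and Claim 1 types D_ρr = U_ρr.

*(q).* The redex is Q_ρ,r Y, where Y has type α with label (ρ, W, R). Its contractum is Y; (U_ρ ◁ r), so Y is evaluated next. That evaluation is shorter than the one we chose, and it contracts only redexes in 𝒟. By minimality, α is not empty.

Choose r′ ∈ W. Since r ∈ R, we have r′ ≠ r, and so ρ is rich by (∗). In particular, ρ is not the empty tuple. It fits S, so Claim 1 gives U_ρ the type ST S ω. The term r is typeable because ρr fits S. Hence the contractum has type ST S ω.

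By Lemma 2.1(1), the evaluation ends in a value whose type is an empty seal. There is no such value, which proves the claim.

Finally, (s) gives ⊢_𝒜 Pₙ : ω, and Pₙ converges by contracting only redexes in 𝒟. This contradicts Claim 2. So the empty tuple is rich, and 𝒟 has at least 2ⁿ elements. ∎

For these programs the bound is tight up to a constant factor. Under the translation of Example 6.1, let tⱼ be the number of steps from entering Dⱼ to next entering Uⱼ. Then tₙ = 0 and tⱼ = 2tⱼ₊₁ + O(1). So Pₙ converges in O(2ⁿ) steps.

## 7 Conclusion and further work

Lazy state threads and typed keys let a context observe more about pure polymorphic programs than any pure context can. Strict threads with value recursion cannot be implemented in the pure language. Even the basic strict interface cannot be implemented with less than exponential overhead. Every one of these libraries has a short untyped implementation, so typing is the obstruction in each case.

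Our theorems concern PURE, which we take as the formal reading of Haskell and its safe extensions in Claessen's conjecture. It has no run-time type information and no primitive type equalities. The proofs depend on the type system through Lemmas 2.1 and 2.2, so those are the lemmas to establish for a richer core language.

Theorem 6.8 concerns cost only. We do not address whether an inefficient translation of STRICT is correct on all programs. The theorem also relies on polymorphism, and says nothing about lazy evaluation in Pippenger's first-order, untyped model.

Kammar and Pretnar (2017) expect that effect handlers cannot express ML references, and Forster et al. propose comparing the two. That question concerns effects in direct style, whereas ours concerns monadic libraries over a pure language. Seals may be useful there as well. It would also be useful to know the least rank of a type at which lazy threads break a pure equivalence.
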